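\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, hyperref}

\title[Triangulation paths and pseudotriangulations]{Flips around a vertex and the numbers of \\ triangulation paths and pseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ppt}{\mathsf{ppt}}
\newcommand{\cP}{\mathcal{P}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\begin{document}

\begin{abstract}
We compare the number of triangulations of a planar point set with two related quantities, by counting the flips which decrease the degree of a vertex.
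First, we prove that every point set has exponentially fewer triangulation paths along a line than triangulations.
This settles a question left open by V.~Alvarez, K.~Bringmann and S.~Ray about the paths introduced by O.~Aichholzer.
Second, weighting the flips by angles, we prove that a set with $i$ interior points has at least $1.84^i$ times as many pseudotriangulations as triangulations, and that an exponential gap remains when two thirds of the interior points are required to be pointed.
The conjecture that pointed pseudotriangulations always outnumber triangulations is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a set~$P$ of $n$ points in general position in the plane, $i$ of which are interior to its convex hull, and a line~$\ell$ which splits~$P$.
O.~Aichholzer~\cite{Aic99} showed that each triangulation of~$P$ contains a canonical path zigzagging along~$\ell$, and used these paths to count triangulations.
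The method is useful when a typical path lies in many triangulations, as in convex position, where there are about $2^n$ paths and $4^n$ triangulations.
However, A.~Dumitrescu, B.~G\"artner, S.~Pedroni and E.~Welzl~\cite{DGPW01} constructed sets with $4^{n-O(\log n)}$ paths.
V.~Alvarez, K.~Bringmann and S.~Ray~\cite{ABR13} proved the upper bound~$O(9^n)$, which exceeds the number of triangulations of many point sets.
They observed that no set was known with as many paths as triangulations, and that there was no proof that a path lies in many triangulations, even on average~\cite[Section~2.1]{ABR13}.

Our first result (Theorem~\ref{thm:paths}) settles this question.
There is an absolute constant~$c > 1$ such that, for all~$P$ and~$\ell$, a path lies on average in $\Omega(c^n)$ triangulations.

Our second result concerns pseudotriangulations.
H.~Br\"onnimann, L.~Kettner, M.~Pocchiola and J.~Snoeyink~\cite{BKPS06} conjectured that every point set has at least as many pointed pseudotriangulations as triangulations.
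This holds for~$i = 1$~\cite{RRSS01}, and for~$n \le 10$ and three infinite families~\cite{AOSS08}.
O.~Aichholzer, D.~Orden, F.~Santos and B.~Speckmann~\cite{AOSS08} expect the ratio to grow exponentially with~$i$, and they conjecture that making one more vertex pointed never decreases the number of pseudotriangulations.
The general comparisons that we know of go in the opposite direction: there are at most $3^i$ times as many pointed pseudotriangulations, and at most $4^i$ times as many pseudotriangulations, as triangulations~\cite{RRSS01, BSS13}.
We prove a lower bound valid for every point set (Theorem~\ref{thm:angles}).
It gives an exponential gap as long as at most two thirds of the interior vertices are pointed, but it falls short of the conjecture of~\cite{BKPS06}.

Both proofs double count the flips which remove an edge from a given vertex.
Such flips underlie the upper bounds on the number of triangulations in~\cite{SW06, GSS26}.
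We also use the count of non-flippable edges of F.~Hurtado, M.~Noy and J.~Urrutia~\cite{HNU99}, the switching method (see for instance~\cite{McK81}), and the correspondence between pointed vertices and removable edges used in~\cite{RRSS01}.
Weighting edges by angles is classical for Delaunay triangulations~\cite{Riv94}.

\section{Triangulations, pseudotriangulations and flips}
\label{sec:flips}

Throughout the paper, $P$ is a set of $n \ge 3$ points, no three of which are collinear.
It has $h$ convex hull vertices and $i = n-h$ interior points.
All graphs are drawn with non-crossing straight edges.
An angle is \defn{convex} if it is smaller than~$\pi$, and \defn{reflex} if it is larger than~$\pi$.

\subsection{Triangulations}

A \defn{triangulation} of~$P$ is a maximal plane graph with vertex set~$P$, and~$\tr(P)$ denotes their number.
An interior edge~$e$ is \defn{flippable} if its two triangles form a convex quadrilateral.
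\defn{Flipping}~$e$ replaces it by the other diagonal.
If~$e$ is not flippable, then the quadrilateral has a unique reflex vertex~$u$, which is an endpoint of~$e$, and we say that~$u$ \defn{blocks}~$e$.
The following observation goes back to~\cite{HNU99}.

\begin{lemma}
\label{lem:blocking}
A vertex blocks at most two edges, unless it is an interior vertex of degree~$3$, in which case it blocks its three edges.
No two interior vertices of degree~$3$ are adjacent.
\end{lemma}

\begin{proof}
An edge is blocked by~$u$ when its two angles at~$u$ sum to more than~$\pi$.
Two edges blocked by~$u$ must therefore share an angle, and three edges pairwise share an angle only around an interior vertex of degree~$3$.
Such a vertex blocks its three edges since its three angles are convex.
Finally, an edge is never blocked by both of its endpoints.
\end{proof}

\subsection{Pseudotriangulations}

We refer to~\cite{RSS08} for a survey.
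A \defn{pseudotriangle} is a simple polygon with exactly three convex angles, called its \defn{corners}.
They divide its boundary into three \defn{sides}, each opposite to one corner.
If the corners measure~$\beta_1, \beta_2, \beta_3$ and the reflex angles measure~$\alpha_1, \dots, \alpha_r$, then the angle sum of the polygon gives
\begin{equation}
\label{eq:angleSum}
\beta_1 + \beta_2 + \beta_3 + \sum_{s=1}^r (\alpha_s - \pi) = \pi.
\end{equation}

A \defn{pseudotriangulation} of~$P$ is a tiling of its convex hull by pseudotriangles, with vertex set~$P$.
We view it as a plane graph.
A vertex is \defn{pointed} if it has a reflex angle.
Convex hull vertices are always pointed.
We denote by~$\cP_j$ the set of pseudotriangulations of~$P$ with exactly~$j$ pointed interior vertices, and we set~$b_j := |\cP_j|$.
Thus $b_0 = \tr(P)$, while $\ppt(P) := b_i$ counts the \defn{pointed pseudotriangulations} and $\pt(P) := \sum_j b_j$ counts all pseudotriangulations.

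\begin{proposition}[\cite{AAKB03, OS05}, see also {\cite[Sections~2 and~3]{RSS08}}]
\label{prop:flips}
Let~$e$ be an interior edge of a pseudotriangulation~$T$, and let~$Q$ be the face created by deleting~$e$.
Exactly one of the following holds.
\begin{enumerate}[(i)]
\item Exactly one endpoint~$u$ of~$e$ is non-pointed in~$T$ and pointed in~$T \ssm e$. Then~$T \ssm e$ is a pseudotriangulation.
\item The graphs~$T$ and~$T \ssm e$ have the same pointed vertices. Then~$Q$ has four corners (its boundary may touch itself). Each of the two shortest paths in~$Q$ between opposite corners has exactly one edge interior to~$Q$. One of these two edges is~$e$. Replacing it by the other one~$e'$ gives a pseudotriangulation with the same pointed vertices, and the same operation applied to~$e'$ gives back~$T$.
\end{enumerate}
Moreover, the map $(T,e) \mapsto (T \ssm e, u)$ is a bijection from the pairs of type~(i) to the pairs formed by a pseudotriangulation and one of its pointed interior vertices.
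\end{proposition}

The edge~$e$ is \defn{removable} in case~(i) and \defn{flippable} in case~(ii).
In a triangulation, the removable edges are exactly the blocked edges.

\section{The number of triangulation paths}
\label{sec:paths}

\subsection{Triangulation paths}

Fix a line~$\ell$ which meets the convex hull of~$P$ and avoids~$P$.
We draw it horizontally, and we call an edge \defn{crossing} if it meets~$\ell$.
Every triangulation~$T$ of~$P$ contains a unique chain of crossing edges which starts and ends with the two crossing convex hull edges, and in which any two consecutive edges bound, together with~$\ell$, a triangle with no point of~$P$ in its interior~\cite{Aic99} (see also~\cite[Section~2.1]{ABR13}).
This chain is the \defn{path} of~$T$.
We denote by~$\tp(P,\ell)$ the number of distinct paths of triangulations of~$P$.

\begin{example}
A convex quadrilateral has two triangulations.
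They have different paths if~$\ell$ leaves two vertices on each side, and the same path otherwise.
\end{example}

The main result of this section is the following.

\begin{theorem}
\label{thm:paths}
There is an absolute constant~$c > 1$ such that
\[
\tp(P,\ell) \le 3 \, c^{-n} \, \tr(P)
\]
for every set~$P$ of~$n$ points in general position and every line~$\ell$ as above.
\end{theorem}

The proof has three steps.
We identify flips which preserve the path (Lemma~\ref{lem:neutral}).
We then show that a triangulation with few such flips has linearly many places where one can be created (Lemmas~\ref{lem:manyFans} and~\ref{lem:closing}).
Finally, we deduce that these triangulations are exponentially rare (Proposition~\ref{prop:rare}).

\subsection{Neutral flips}

A flippable edge of a triangulation~$T$ is \defn{neutral} if at least three vertices of its quadrilateral lie on the same side of~$\ell$.
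We denote by~$\nu(T)$ the number of neutral edges of~$T$.
Any flip changes~$\nu$ by at most~$5$, since it only affects the diagonal and the four sides of one quadrilateral.

\begin{lemma}
\label{lem:neutral}
At least $2^{\nu(T)/5}$ triangulations have the same path as~$T$.
\end{lemma}

\begin{proof}
A triangle which meets~$\ell$ has one vertex alone on its side of~$\ell$, which we call its apex.
List these triangles along~$\ell$ and group them into maximal runs with a common apex.
The first and last crossing edges of a run meet at this apex and bound an empty triangle with~$\ell$.
By uniqueness, the path of~$T$ is formed by the first and last crossing edges of all runs.

Now flip a neutral edge.
If its quadrilateral does not meet~$\ell$, the list is unchanged.
Otherwise, one vertex~$p$ of the quadrilateral is alone on its side.
The flip then replaces one triangle of apex~$p$ by two triangles of apex~$p$, or conversely, between the same two crossing edges.
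In both cases, the path is unchanged.

An edge shares a triangle with at most four other edges.
We can therefore choose greedily at least~$\nu(T)/5$ neutral edges, no two of which share a triangle.
Any subset of them can be flipped, and distinct subsets give distinct triangulations.
\end{proof}

\subsection{Convex fans}

A \defn{convex fan} of~$T$ at a vertex~$p$ is a convex angle between two non-crossing edges~$px$ and~$py$ of~$T$, such that at least one edge at~$p$ lies strictly inside this angle, and all these edges are crossing.
Their number is the \defn{size} of the fan.
We denote by~$\kappa(T)$ the number of convex fans of~$T$.

\begin{lemma}
\label{lem:manyFans}
Every triangulation~$T$ of~$P$ satisfies $\nu(T) + 2\kappa(T) \ge n/3 - 6$.
\end{lemma}

\begin{proof}
Let~$G$ be the subgraph of~$T$ induced by the~$m$ points above~$\ell$.
Call an edge of~$G$ inner if it lies in two triangles of~$T$ which are both above~$\ell$.
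Let~$f$ be the number of flippable inner edges, and let~$k$ be the number of convex fans at vertices of~$G$.
We claim that
\begin{equation}
\label{eq:oneSide}
f + 2k \ge m/3 - 3.
\end{equation}
Flippable inner edges are neutral, so the lemma follows by adding~\eqref{eq:oneSide} to the same inequality for the points below~$\ell$.
We can assume that~$m \ge 2$.

The graph~$G$ is connected.
Indeed, after a slight rotation of~$\ell$, all points have distinct heights, and each vertex of~$T$ except the highest one has a higher neighbor.
The bounded faces of~$G$ lie above~$\ell$ and contain no crossing edge, so they are exactly the triangles of~$T$ above~$\ell$.
Let~$t$ be their number, and let~$L$ be the number of angles of the outer face of~$G$, which is also the length of its boundary walk.
By Euler's formula, $G$ has $3m-3-L$ edges and $t = 2m-2-L$.
In particular, $G$ has at least $3m-3-2L$ inner edges.

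A convex angle of the outer face of~$G$ contains an edge of~$T$ in its interior, since otherwise it would be an angle of a triangle of~$T$ above~$\ell$.
These angles are thus precisely the convex fans at the vertices of~$G$.
Hence $L = k + \rho$, where~$\rho$ is the number of vertices with a reflex angle in the outer face of~$G$ (including the vertices of degree~$1$ in~$G$).

None of these~$\rho$ vertices blocks an inner edge, since it would then have two disjoint reflex angles.
By Lemma~\ref{lem:blocking}, any other vertex blocks at most two inner edges, unless it has degree~$3$ and its three triangles lie above~$\ell$.
These exceptional vertices are pairwise non-adjacent, so there are at most $t/3 \le 2m/3$ of them.
We conclude that
\[
f \ge \big( 3m - 3 - 2(k+\rho) \big) - 2(m-\rho) - 2m/3 = m/3 - 3 - 2k,
\]
which proves~\eqref{eq:oneSide}.
\end{proof}

\begin{lemma}
\label{lem:closing}
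To each triangulation~$T$ with a marked convex fan of size~$d$, one can associate a triangulation~$T'$ with a marked neutral edge~$e'$, in such a way that
\begin{enumerate}[(i)]
\item $T'$ is obtained from~$T$ by~$d$ flips, and
\item each pair~$(T',e')$ is associated to at most~$d!$ triangulations with a marked convex fan of size~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$p$ be the vertex of the fan, and let $x = q_0, q_1, \dots, q_d, q_{d+1} = y$ be its neighbors in the fan, in angular order.
The points~$q_1, \dots, q_d$ lie inside the angle~$xpy$, and~$\ell$ separates them from the triangle~$xpy$.
They are therefore separated from~$p$ by the line~$xy$.
Let~$q_s$ be one of them at maximal distance from this line.
The quadrilateral~$p \, q_{s-1} \, q_s \, q_{s+1}$ is convex at~$q_s$ by this choice, and convex at~$p$ because the fan is.
We flip~$pq_s$ and repeat.
After~$d$ flips, we obtain a triangulation~$T'$ containing the triangle~$xpy$.
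The last flip creates the edge~$e' := xy$, which is neutral since~$p$, $x$ and~$y$ lie on the same side of~$\ell$.
This proves~(i).

The pair~$(T',e')$ determines~$p$: among the two vertices opposite to~$e'$, it is the only one on the same side of~$\ell$ as~$e'$.
It thus determines the angle~$xpy$.
To recover~$T$, we undo the~$d$ flips.
At the $s$-th step, this angle contains~$s$ triangles incident to~$p$, and we flip the edge opposite to~$p$ in one of them.
There are at most~$d!$ possibilities, which proves~(ii).
\end{proof}

\subsection{Triangulations with few neutral flips}

We fix the constants
\[
D := 47, \qquad K := (D+1)! \qquad \text{and} \qquad \varepsilon := \frac{1}{128K}.
\]
For a real number~$m \ge 0$, let~$N(m)$ be the number of triangulations~$T$ of~$P$ with~$\nu(T) \le m$.

\begin{proposition}
\label{prop:rare}
If~$n \ge 96$, then $N(\varepsilon n) \le 2^{1-\varepsilon n/(5D)} \, \tr(P)$.
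\end{proposition}

\begin{proof}
The crossing edges of a triangulation form a bipartite plane graph, so there are at most~$2n$ of them.
Each belongs to at most one convex fan at each of its endpoints.
Thus, at most $4n/(D+1) = n/12$ convex fans have size larger than~$D$.
By Lemma~\ref{lem:manyFans}, if $\nu(T) \le n/24$, then the number of convex fans of~$T$ of size at most~$D$ is at least
\[
\frac{n}{6} - 3 - \frac{n}{48} - \frac{n}{12} = \frac{n}{16} - 3 \ge \frac{n}{32}.
\]

Let~$m \le n/24$, and apply Lemma~\ref{lem:closing} to all convex fans of size at most~$D$ in all triangulations~$T$ with~$\nu(T) \le m$.
Each resulting pair~$(T',e')$ satisfies $\nu(T') \le m+5D$, and is obtained at most $1! + \dots + D! \le K$ times.
Since~$e'$ is one of the neutral edges of~$T'$, we get
\[
\frac{n}{32} \, N(m) \le K \, (m+5D) \, N(m+5D).
\]
Consequently, $N(m) \le N(m+5D)/2$ whenever $m + 5D \le 2\varepsilon n$.
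Starting from~$m = \varepsilon n$, we can apply this inequality $\lfloor \varepsilon n/(5D) \rfloor$ times.
The statement follows since all values of~$N$ are at most~$\tr(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Set $c := 2^{\varepsilon/(5D)}$.
If~$n < 96$, then $3c^{-n} \ge 1$ and the statement is trivial.
Otherwise, by Proposition~\ref{prop:rare}, at most $2c^{-n}\tr(P)$ paths come from a triangulation~$T$ with~$\nu(T) \le \varepsilon n$.
By Lemma~\ref{lem:neutral}, each remaining path is the path of at least $2^{\varepsilon n/5} \ge c^n$ triangulations.
As a triangulation has only one path, there are at most~$c^{-n}\tr(P)$ remaining paths.
\end{proof}

The sweep algorithm of~\cite{ABR13} computes~$\tr(P)$ in time~$O(n^3 t)$, where~$t$ is the largest value of~$\tp(P,\ell)$ along the sweep.
We obtain the following consequence.

\begin{corollary}
On every set of~$n$ points in general position, the sweep algorithm of~\cite{ABR13} runs in time $O(n^3 c^{-n} \tr(P))$, and is thus exponentially faster than enumeration.
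\end{corollary}

\begin{remark}
Our constant~$c$ is extremely close to~$1$, and we have not tried to optimize it.
Counting algorithms with much better guarantees are known by other methods~\cite{AS13, MM16}.
They do not bound the number of triangulation paths.
\end{remark}

\section{The number of pseudotriangulations}
\label{sec:pseudotriangulations}

\subsection{Counting flips with angles}

We now count the flips which remove an edge from a non-pointed vertex of a pseudotriangulation, weighting each flip by the angle that it creates.
This yields the following inequality.

\begin{theorem}
\label{thm:angles}
For every point set with~$i$ interior points and every~$0 \le j < i$,
\[
(j+1) \, b_{j+1} > \Big( i - \frac{3j}{2} \Big) \, b_j.
\]
\end{theorem}

We first locate the edge created by such a flip.

\begin{lemma}
\label{lem:opposite}
Let~$e$ be a flippable edge at a non-pointed vertex~$v$ of a pseudotriangulation~$T$, and let~$T'$ be obtained by flipping~$e$ to~$e'$.
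Then the two angles at~$v$ adjacent to~$e$ merge into a corner of a pseudotriangle~$\Delta$ of~$T'$, and~$e'$ lies on the side of~$\Delta$ opposite to~$v$.
\end{lemma}

\begin{proof}
Let~$Q$ be the face of~$T \ssm e$ described in Proposition~\ref{prop:flips}\,(ii).
Since~$v$ remains non-pointed, the merged angle is a corner of~$Q$.
A shortest path in~$Q$ can meet a corner only at its ends.
Hence, the shortest path containing~$e$ starts at~$v$, and the shortest path~$\gamma$ containing~$e'$ avoids~$v$.
The merged angle is thus a corner of one of the two pseudotriangles adjacent to~$e'$, which we call~$\Delta$.

Assume that~$e'$ lies on a side of~$\Delta$ incident to~$v$.
Follow this side from~$v$ until the first endpoint~$z$ of~$e'$.
This portion runs along the boundary of~$Q$, and all its angles after~$v$ are reflex in~$\Delta$, including the angle at~$z$.
In particular, $z$ is not a corner of~$Q$, so~$\gamma$ continues at~$z$ along a boundary edge.
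Since~$\gamma$ is a shortest path, this edge makes a reflex angle with~$e'$ inside~$Q$.
There is only one such angle at~$z$, so~$\gamma$ continues towards~$v$.
As~$\gamma$ has no other edge interior to~$Q$, it follows the boundary until it reaches~$v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
Consider the triples~$(T,v,e)$, where~$T \in \cP_j$, the vertex~$v$ is non-pointed in~$T$, and~$e$ is an edge of~$T$ at~$v$.
The \defn{weight} of such a triple is the sum of the two angles at~$v$ adjacent to~$e$.
Each angle at~$v$ is counted twice, so the total weight is~$4\pi(i-j)b_j$.
Since~$v$ is interior, $e$ is either flippable or removable.
We bound the two contributions separately.

Suppose first that~$e$ is flippable, and let~$T'$, $\Delta$ and~$e'$ be as in Lemma~\ref{lem:opposite}.
Then~$T' \in \cP_j$, the weight of~$(T,v,e)$ is the angle~$\beta(\Delta,v)$ of~$\Delta$ at~$v$, and~$(T',\Delta,v,e')$ determines~$(T,v,e)$.
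If the side of~$\Delta$ opposite to~$v$ has~$r(\Delta,v)$ reflex angles, it has~$1+r(\Delta,v)$ edges.
The weight of the flippable triples is therefore at most
\[
\sum_{T' \in \cP_j} \; \sum_{(\Delta,v)} \beta(\Delta,v) \, \big( 1 + r(\Delta,v) \big),
\]
where~$(\Delta,v)$ ranges over the angles of~$T'$ at non-pointed vertices.
For a fixed~$T'$, these angles sum to~$2\pi(i-j)$.
Moreover, the pseudotriangles of~$T'$ have~$j$ reflex angles altogether.
Each of them is opposite to a single corner, which is smaller than~$\pi$.
The weight of the flippable triples is thus at most~$\big( 2\pi(i-j) + \pi j \big) b_j$.

Suppose now that~$e$ is removable.
Its deletion creates a pseudotriangle with a reflex angle~$\alpha$ at one endpoint of~$e$.
If the other endpoint is non-pointed in~$T$, it remains non-pointed, and it gives a corner~$\beta$ of the same pseudotriangle.
The one or two triples which involve~$T$ and~$e$ have total weight~$\alpha$ or~$\alpha+\beta$, which is smaller than~$2\pi$ by~\eqref{eq:angleSum}.
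By the bijection of Proposition~\ref{prop:flips}, there are exactly~$(j+1)b_{j+1}$ such pairs~$(T,e)$.
This number is positive, as we see by applying the inverse bijection repeatedly to a pointed pseudotriangulation.

Altogether, we obtain
\[
4\pi(i-j) \, b_j < \big( 2\pi(i-j) + \pi j \big) \, b_j + 2\pi(j+1) \, b_{j+1},
\]
which is the desired inequality.
\end{proof}

\subsection{Consequences}

We start with the case~$j = 0$.
For an interior point~$v$, let~$\pt_v(P)$ be the number of pseudotriangulations whose only pointed interior vertex is~$v$.
The first step of the monotonicity conjecture of~\cite{AOSS08} asserts that $\pt_v(P) \ge \tr(P)$ for all~$v$.
We obtain it on average over~$v$.

\begin{corollary}
Assume that~$P$ is not in convex position. Then
\begin{enumerate}[(i)]
\item the average of~$\pt_v(P)$ over all interior points~$v$ is larger than~$\tr(P)$, and
\item the average degree of the flip graph on the triangulations of~$P$ is smaller than~$2n-h-3$, the degree of the flip graph on its pointed pseudotriangulations.
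\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:angles} gives~$b_1 > i \, b_0$, which is~(i).
By Proposition~\ref{prop:flips}, $b_1/b_0$ is the average number of blocked edges in a triangulation.
A triangulation has $3n-2h-3$ interior edges, so on average fewer than $3n-2h-3-i = 2n-h-3$ are flippable.
A pointed pseudotriangulation has~$2n-3$ edges~\cite{RSS08}, and all its interior edges are flippable.
\end{proof}

Iterating Theorem~\ref{thm:angles} produces exponential gaps.

\begin{corollary}
\label{coro:gap}
For every point set~$P$ in general position with~$i$ interior points,
\[
b_j \ge (3/2)^j \, \tr(P) \quad \text{for all } 0 \le j \le 2i/3,
\]
and
\[
\pt(P) \ge (5/2)^{2i/3} \, \tr(P) \ge 1.84^i \, \tr(P).
\]
\end{corollary}

\begin{proof}
We can assume that~$i \ge 1$.
Set~$s := 2i/3$ and~$m := \lceil s \rceil$, so that~$m \le i$.
For~$j < m$, Theorem~\ref{thm:angles} gives $b_{j+1} \ge \frac{3}{2} \cdot \frac{s-j}{j+1} \, b_j$, where the factor is positive.
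By induction,
\[
b_j \ge \binom{s}{j} (3/2)^j \, b_0 \qquad \text{for all } 0 \le j \le m.
\]
The first statement follows since $\binom{s}{j} \ge 1$ for~$j \le s$.
For the second, observe that $\binom{s}{m+1} \le 0$, so that the $(m+1)$-st derivative of~$(1+x)^s$ is non-positive for~$x \ge 0$.
Taylor's formula then gives $\sum_{j=0}^m \binom{s}{j} x^j \ge (1+x)^s$, and we take~$x = 3/2$.
\end{proof}

\begin{example}[Double chain]
The double chain has~$n-4$ interior points.
Up to polynomial factors, it has~$8^n$ triangulations and~$20^n$ pseudotriangulations~\cite{AOSS08}.
The best possible base in the second inequality of Corollary~\ref{coro:gap} thus lies between~$(5/2)^{2/3}$ and~$5/2$.
\end{example}

\begin{remark}
Theorem~\ref{thm:angles} gives no information for~$j \ge 2i/3$.
The loss comes from the term~$\pi j$ in its proof, which accounts for the reflex angles facing a non-pointed vertex.
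Without this term, we would have $(j+1) b_{j+1} > (i-j) b_j$ for all~$j < i$, and thus $\ppt(P) > \tr(P)$ for every set which is not in convex position.
We do not know how to compensate for it, and we leave the conjecture of~\cite{BKPS06} open.
\end{remark}

\begin{thebibliography}{DGPW01}

\bibitem[AAKB03]{AAKB03}
O.~Aichholzer, F.~Aurenhammer, H.~Krasser, and P.~Bra\ss.
Pseudotriangulations from surfaces and a novel type of edge flip.
\emph{SIAM J. Comput.}, 32(6):1621--1653, 2003.

\bibitem[ABR13]{ABR13}
V.~Alvarez, K.~Bringmann, and S.~Ray.
A simple sweep line algorithm for counting triangulations and pseudo-triangulations.
Preprint, arXiv:1312.3188, 2013.

\bibitem[Aic99]{Aic99}
O.~Aichholzer.
The path of a triangulation.
In \emph{Proc. 15th Symposium on Computational Geometry}, pages 14--23, 1999.

\bibitem[AOSS08]{AOSS08}
O.~Aichholzer, D.~Orden, F.~Santos, and B.~Speckmann.
On the number of pseudo-triangulations of certain point sets.
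\emph{J. Combin. Theory Ser. A}, 115(2):254--278, 2008.

\bibitem[AS13]{AS13}
V.~Alvarez and R.~Seidel.
A simple aggregative algorithm for counting triangulations of planar point sets and related problems.
In \emph{Proc. 29th Symposium on Computational Geometry}, 2013.

\bibitem[BKPS06]{BKPS06}
H.~Br\"onnimann, L.~Kettner, M.~Pocchiola, and J.~Snoeyink.
Counting and enumerating pointed pseudotriangulations with the greedy flip algorithm.
\emph{SIAM J. Comput.}, 36(3):721--739, 2006.

\bibitem[BSS13]{BSS13}
M.~Ben-Ner, A.~Schulz, and A.~Sheffer.
On numbers of pseudo-triangulations.
\emph{Comput. Geom.}, 46, 2013. arXiv:1210.7126.

\bibitem[DGPW01]{DGPW01}
A.~Dumitrescu, B.~G\"artner, S.~Pedroni, and E.~Welzl.
Enumerating triangulation paths.
\emph{Comput. Geom.}, 20:3--12, 2001.

\bibitem[GSS]{GSS26}
R.~Gabrielsson, A.~Sheffer, and P.~Sober\'on.
Constrained Delaunay charging schemes for plane graphs.
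Preprint, arXiv:2612.43708.

\bibitem[HNU99]{HNU99}
F.~Hurtado, M.~Noy, and J.~Urrutia.
Flipping edges in triangulations.
\emph{Discrete Comput. Geom.}, 22(3):333--346, 1999.

\bibitem[McK81]{McK81}
B.~D. McKay.
Subgraphs of random graphs with specified degrees.
\emph{Congr. Numer.}, 33:213--223, 1981.

\bibitem[MM16]{MM16}
D.~Marx and T.~Miltzow.
Peeling and nibbling the cactus: subexponential-time algorithms for counting triangulations and related problems.
In \emph{Proc. 32nd Symposium on Computational Geometry}, 2016.

\bibitem[OS05]{OS05}
D.~Orden and F.~Santos.
The polytope of non-crossing graphs on a planar point set.
\emph{Discrete Comput. Geom.}, 33(2):275--305, 2005.

\bibitem[Riv94]{Riv94}
I.~Rivin.
Euclidean structures on simplicial surfaces and hyperbolic volume.
\emph{Ann. of Math.}, 139(3):553--580, 1994.

\bibitem[RRSS01]{RRSS01}
D.~Randall, G.~Rote, F.~Santos, and J.~Snoeyink.
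Counting triangulations and pseudo-triangulations of wheels.
In \emph{Proc. 13th Canadian Conference on Computational Geometry}, pages 149--152, 2001.

\bibitem[RSS08]{RSS08}
G.~Rote, F.~Santos, and I.~Streinu.
Pseudo-triangulations --- a survey.
In \emph{Surveys on Discrete and Computational Geometry}, Contemp. Math. 453, pages 343--410. Amer. Math. Soc., 2008.

\bibitem[SW06]{SW06}
M.~Sharir and E.~Welzl.
Random triangulations of planar point sets.
In \emph{Proc. 22nd Symposium on Computational Geometry}, 2006.

\end{thebibliography}

\end{document}
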